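\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,enumerate}

\title[Exact rates in the divergence of Fourier series]{Exact rates and sharp constants in the multifractal analysis of Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\CT}{\mathcal C(\mathbb T)}
\newcommand{\dimh}{\dim_{\mathcal H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
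\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Bayart and Heurteaux computed, for a typical function of $L^p(\TT)$ or of $\CT$, the dimension of the set where its Fourier series diverges with a given exponent. We study the much smaller sets where $\limsup_n|S_nf(x)|/\tau(n)$ equals a given constant $c$, for a general rate $\tau$. We find their dimension, and we prove a zero-infinity law for their Hausdorff measures. We also show that the degenerate spectrum of continuous functions hides a nondegenerate one in $L^\infty(\TT)$: for quasi-all $f$ in the unit ball, endowed with convergence in measure, and for all $c\in[0,4/\pi^2]$, the set where $\limsup_n|S_nf(x)|/\log n=c$ has dimension $1-\pi^2c/4$. The main new tool is the optimal form of Hunt's exponential inequality: for $\|f\|_\infty\le1$, the largest possible measure of $\{\sup_n|S_nf|>\lambda\}$ has exact order $\lambda^{-1/2}e^{-\pi^2\lambda/4}$.
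\end{abstract}

\maketitle

\section{Introduction}
\subsection{Description of the results}
Let $\TT=\RR/\ZZ$ and let $S_nf$ be the $n$-th partial sum of the Fourier series of a complex-valued function $f$. By the Carleson--Hunt theorem, $(S_nf(x))$ can be unbounded only on a null set when $f\in L^p(\TT)$, $p>1$. The faster the growth, the smaller this set has to be. Indeed, Aubry \cite{Aub06} proved that the set where $\limsup_n n^{-\beta}|S_nf(x)|>0$ has Hausdorff dimension at most $1-\beta p$, for $0\le\beta\le1/p$.

Bayart and Heurteaux showed that this bound is attained by \emph{quasi-all} functions, that is, on a residual set, and they also treated continuous functions. Write $\HH^\phi$ for the Hausdorff measure associated with a function $\phi$, and put $\phi_{1,t}(r)=r\exp\big((\log 1/r)^{1-t}\big)$. In their terminology, a set $E$ of dimension $1$ has \emph{precised Hausdorff dimension} $(1,t_0)$ if $t_0=\sup\{t\in(0,1);\ \HH^{\phi_{1,t}}(E)>0\}$, with $\sup\emptyset=0$.

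\begin{theorem}[\cite{BH12}]\label{THMBH}\
\begin{enumerate}[\rm(i)]
\item Let $1<p<\infty$. For quasi-all $f\in L^p(\TT)$ and all $\beta\in[0,1/p]$, the set where $\limsup_n\frac{\log|S_nf(x)|}{\log n}=\beta$ has Hausdorff dimension $1-\beta p$.
\item For quasi-all $f\in\CT$ and all $\beta\in[0,1]$, the set where $\limsup_n\frac{\log|S_nf(x)|}{\log\log n}=\beta$ has precised Hausdorff dimension $(1,1-\beta)$.
\end{enumerate}
\end{theorem}

In \cite{BH14}, the same authors extended (i) to $p=1$ and to prevalence. They also proved there that any prescribed growth which is $o(\log n)$ is exceeded, for a typical continuous function, on a set of dimension $1$. Lower limits and packing dimension are studied in \cite{BH19}. The level sets in these works fix the growth only up to a factor $n^{o(1)}$ or $(\log n)^{o(1)}$. Our purpose is to prescribe it exactly.

\begin{definition}
A \emph{rate} is a nondecreasing unbounded function $\tau:[1,\infty)\to(0,\infty)$ such that $\tau(t)/t$ is nonincreasing. A \emph{gauge} is a continuous nondecreasing function $\phi$ on $[0,\infty)$, vanishing at $0$ and only there, such that $\phi(r)/r$ is nonincreasing. For a rate $\tau$ and $c\in[0,+\infty]$, we set
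$$\LL_\tau f(x)=\limsup_{n\to+\infty}\frac{|S_nf(x)|}{\tau(n)},$$
$$E(\tau,c,f)=\{x\in\TT;\ \LL_\tau f(x)=c\},\qquad \mathcal E(\tau,c,f)=\{x\in\TT;\ \LL_\tau f(x)>c\}.$$
\end{definition}

The conditions on $\tau$ and $\phi$ matter only for large $t$ and small $r$, so we regard $\log$ as a rate and $\phi_{1,t}$ as a gauge. Our first result splits each level set of Theorem \ref{THMBH}, for $\beta$ in the open interval, into uncountably many pieces which keep the whole dimension.

\begin{theorem}\label{THMEXACT}\
\begin{enumerate}[\rm(i)]
\item Let $1<p<\infty$. Quasi-all $f\in L^p(\TT)$ have the following property. For every $\beta\in(0,1/p)$, every rate $\tau(n)=n^{\beta+o(1)}$ and every $c\in(0,+\infty]$, we have $\dimh E(\tau,c,f)=1-\beta p$.
\item Quasi-all $f\in\CT$ have the following property. For every $\beta\in(0,1)$, every rate $\tau(n)=(\log n)^{\beta+o(1)}$ and every $c\in(0,+\infty]$, the set $E(\tau,c,f)$ has precised Hausdorff dimension $(1,1-\beta)$.
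\end{enumerate}
\end{theorem}

If the residual set may depend on the rate and on the gauge, we can replace dimensions by measures, and a single criterion decides every case.

\begin{theorem}\label{THMLAW}
Let $X$ be $L^p(\TT)$, $1<p<\infty$, or $\CT$. Let $\tau$ be a rate, let $\phi$ be a gauge, and consider the condition
\begin{equation}\label{EQCOND}
\begin{cases}
n\phi(1/n)=O\big(\tau(n)^p\big)&\text{if }X=L^p(\TT),\\
\log\big(n\phi(1/n)\big)=O\big(\tau(n)\big)&\text{if }X=\CT.
\end{cases}
\end{equation}
\begin{enumerate}[\rm(i)]
\item If \eqref{EQCOND} holds, then $\HH^\phi\big(\mathcal E(\tau,0,f)\big)=0$ for every $f\in X$.
\item If \eqref{EQCOND} fails, then for quasi-all $f\in X$ and all $c\in(0,+\infty]$, we have $\HH^\phi\big(E(\tau,c,f)\big)=+\infty$.
\end{enumerate}
\end{theorem}

For instance, in $L^p(\TT)$ the set where $\limsup_n n^{-\beta}|S_nf(x)|=1$ is always $\HH^{1-\beta p}$-null, for $0<\beta<1/p$. It typically has infinite measure for the gauge $r^{1-\beta p}\log\log\log(1/r)$.

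\medskip

Theorem \ref{THMBH} suggests that the Hausdorff dimension stops distinguishing between rates when $p=\infty$. For bounded functions this is not so: the dimension is governed by the constant in front of $\log n$. Let
$$\BB=\{f\in L^\infty(\TT);\ \|f\|_\infty\le1\},$$
endowed with the $L^2$ distance. This is a complete separable metric space, whose topology is that of convergence in measure. The asymptotics of the Lebesgue constants give $\LL_{\log}f\le4/\pi^2$ everywhere for $f\in\BB$.

\begin{theorem}\label{THMLOG}
For every $f\in\BB$ and every $c\in[0,4/\pi^2]$, the set $\{\LL_{\log}f\ge c\}$ has Hausdorff dimension at most $1-\pi^2c/4$. For quasi-all $f\in\BB$ and all $c\in[0,4/\pi^2]$, the set $E(\log,c,f)$ is nonempty and
$$\dimh\Big\{x\in\TT;\ \limsup_{n\to+\infty}\frac{|S_nf(x)|}{\log n}=c\Big\}=1-\frac{\pi^2}4c.$$
\end{theorem}

The critical constant can in fact be computed for every rate and every gauge.

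\begin{theorem}\label{THMBALL}
Let $\tau$ be a rate, let $\phi$ be a gauge and let
$$c^*=\frac4{\pi^2}\limsup_{n\to+\infty}\frac{\log\big(n\phi(1/n)\big)}{\tau(n)}\in[0,+\infty].$$
\begin{enumerate}[\rm(i)]
\item For every $f\in\BB$, $\HH^\phi\big(\mathcal E(\tau,c^*,f)\big)=0$.
\item For quasi-all $f\in\BB$ and all $c\in(0,c^*]$, $\HH^\phi\big(E(\tau,c,f)\big)=+\infty$.
\end{enumerate}
\end{theorem}

Let $S^*f=\sup_n|S_nf|$ and let $|E|$ denote the Lebesgue measure of $E$. The upper bound in Theorem \ref{THMBH}(ii) comes from Hunt's inequality $|\{S^*f>\lambda\}|\le Ae^{-B\lambda}$, $f\in\BB$; see \cite{Hunt} and \cite[Theorem 12.5]{Ar02}, and \cite{Kar} for a more recent extension. Theorem \ref{THMBALL} requires the best value of $B$, which to our knowledge had not been determined. We obtain it together with the polynomial correction.

\begin{theorem}\label{THMHUNT}
There is an absolute constant $C$ such that, for every $\lambda\ge1$,
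$$\frac1{C\sqrt\lambda}\,e^{-\pi^2\lambda/4}\le\sup_{f\in\BB}\big|\{S^*f>\lambda\}\big|\le\frac C{\sqrt\lambda}\,e^{-\pi^2\lambda/4}.$$
The lower bound still holds if the supremum is restricted to real continuous functions.
\end{theorem}

In particular, $\sup_{f\in\BB}\int_\TT e^{aS^*f}$ is finite for $a<\pi^2/4$ and infinite for $a>\pi^2/4$.

\medskip

The rest of this section collects the tools that we borrow. Section \ref{SECHUNT} contains the proof of Theorem \ref{THMHUNT}. We bound the divergence sets from above in Section \ref{SECUPPER}, and from below in Section \ref{SECLOWER}, where one construction handles the three spaces.

\subsection{Maximal and variational inequalities}
We write $e_\nu(x)=e^{2\pi i\nu x}$ and $\sigma_n=\frac1n\sum_{k<n}S_k$. The kernels of $S_n$ and $\sigma_n$ are $D_n$ and $F_n(t)=\sin^2(\pi nt)/(n\sin^2\pi t)$. Recall from \cite{Zyg} that $\|D_n\|_1=\frac4{\pi^2}\log n+O(1)$. The conjugate function $\tilde g$ is given by the multiplier $-i\sgn\nu$, and $M$ is the Hardy--Littlewood maximal operator. We put $\kappa=\pi^2/4$. The letter $C$ denotes a constant which may vary and which depends at most on $p$.

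\begin{theorem}[\cite{Car,Hunt,OSTTW}]\label{THMTOOLS}
For $1<p<\infty$ we have $\|S^*f\|_p\le C\|f\|_p$. Moreover $\|\mathcal Vf\|_3\le C\|f\|_3$, where
$$\mathcal Vf(x)=\sup_K\ \sup_{0\le n_0<\dots<n_K}\Big(\sum_{i=1}^K|S_{n_i}f(x)-S_{n_{i-1}}f(x)|^3\Big)^{1/3}.$$
\end{theorem}

The second inequality is the case $p=r=3$ of the variation norm Carleson theorem of Oberlin, Seeger, Tao, Thiele and Wright \cite[Theorem 1.1]{OSTTW}.

\subsection{Two estimates for Hausdorff measures}
Both parts of the next lemma are standard. Covering arguments like the first one were applied to Fourier series in \cite{Aub06,BH12}, and the second one is the mass distribution principle.

\begin{lemma}\label{LEMHAUS}
Let $\phi$ be a gauge and let $E\subset\TT$ be a Borel set.
\begin{enumerate}[\rm(i)]
\item Let $F\in L^1(\TT)$ be nonnegative. Suppose that, for each $x\in E$, we have $\int_{|y-x|\le1/n}F(y)\,dy\ge\phi(1/n)$ for infinitely many $n$. Then $\HH^\phi(E)\le10\|F\|_1$.
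\item Suppose that $E$ carries a probability measure $\mu$ with $\mu(B)=o(\phi(|B|))$ as $|B|\to0$, uniformly over intervals $B$. Then $\HH^\phi(E)=+\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the $5r$-covering lemma gives disjoint intervals of arbitrarily small radii $1/n_i$, each satisfying the inequality, whose fivefold dilates cover $E$. Then $\sum_i\phi(10/n_i)\le10\sum_i\phi(1/n_i)\le10\|F\|_1$. For (ii), given $\veps>0$, every sufficiently fine covering satisfies $1\le\sum_i\mu(B_i)\le\veps\sum_i\phi(|B_i|)$.
\end{proof}

\section{The distribution of the Fourier partial sums of functions of $L^\infty(\TT)$}\label{SECHUNT}
This section is devoted to Theorem \ref{THMHUNT}, and all constants in it are absolute. For $\lambda\in\RR$, let
$$\theta(\lambda)=\sup_{n\ge1}\ \sup_{f\in\BB}\big|\{|S_nf|>\lambda\}\big|,$$
so that $\theta$ is nonincreasing and equals $1$ on $(-\infty,0)$. The upper bound has two independent steps. We first estimate $\theta$ by complex analysis. We then show that taking the supremum over $n$ inside the measure costs only a constant.

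\subsection{A complex version of Zygmund's inequality}
For one real function, the following lemma is Zygmund's classical estimate \cite{Zyg}. We need it for a pair of complex functions, with no loss. The end of the proof follows the usual proof of Kolmogorov's weak type inequality.

\begin{lemma}\label{LEMZYG}
Let $g,h$ be complex trigonometric polynomials with $|g|+|h|\le1$. Then $\big|\{|\tilde g|+|\tilde h|>t\}\big|\le Ce^{-\pi t/2}$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Identify $\TT$ with the unit circle. Write $g=g_1+ig_2$ with $g_1,g_2$ real, and let $G_j$ be the holomorphic polynomial with boundary values $g_j+i\tilde g_j$. Write $(G_1,G_2)=a+ib$, where $a,b$ take values in $\RR^2$. Then $b(0)=0$, and on the circle $|a|=|g|$ and $|b|=|\tilde g|$. At each point of the closed disk, let $u$ be either square root of $G_1^2+G_2^2$. Since $\re(u^2)=|a|^2-|b|^2$ and $|u|^2\le|a|^2+|b|^2$, we have $(\re u)^2\le|a|^2$ and $(\im u)^2\ge|b|^2-|a|^2$. Hence
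$$|\re u|\le|a|,\qquad|\im u|\ge|b|-|a|.$$
Define $a',b',v$ from $h$ in the same way. By subharmonicity, $|a|+|a'|\le1$ on the closed disk. Therefore the two numbers
$$Z_\pm=\cos\big(\tfrac\pi2(u\pm v)\big)$$
have nonnegative real part. At the origin $u$ and $v$ are real, so $Z_\pm\in[0,1]$ there. At a point of the circle where $|\tilde g|+|\tilde h|>t>1$, we have $|\im u|+|\im v|>t-1$, hence
$$\max(|Z_+|,|Z_-|)\ge R:=\sinh\big(\tfrac\pi2(t-1)\big).$$

The sum $Z_++Z_-=2\cos(\pi u/2)\cos(\pi v/2)$ and the product $Z_+Z_-=(\cos\pi u+\cos\pi v)/2$ are entire functions of $(u^2,v^2)$. Consequently
$$\Phi=\frac{Z_+}{Z_++R}+\frac{Z_-}{Z_-+R}$$
does not depend on the choice of the roots, and it is holomorphic near the closed disk. When $\re Z\ge0$, the real part of $Z/(Z+R)$ is nonnegative, and it is at least $1/2$ if $|Z|\ge R$. The mean value property gives
$$\tfrac12\big|\{|\tilde g|+|\tilde h|>t\}\big|\le\re\Phi(0)\le2/R.$$
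This proves the lemma for $t\ge2$. It is trivial for $t\le2$.
\end{proof}

\subsection{A single partial sum}
The constant $\pi^2/4$ is the product of Zygmund's constant $\pi/2$ and of a second factor $\pi/2$, which appears in the next lemma.

\begin{lemma}\label{LEMREP}
Let $f\in\BB$ and $n\ge1$. Set $g=\sigma_n(e_{-n}f)$ and $h=\sigma_n(e_nf)$. Then $|g|\le1$, $|h|\le1$, $|g|+|h|\le4/\pi$ and, for $x\in\TT$ and $|t|\le1/n$,
\begin{equation}\label{EQREP}
S_nf(x+t)=\frac1{2i}\Big(e_n(x+t)\tilde g(x)-e_{-n}(x+t)\tilde h(x)\Big)+O(1).
\end{equation}
\end{lemma}
\begin{proof}
The first two bounds are clear. If $|\zeta|=|\zeta'|=1$, then
$$|\zeta g+\zeta'h|\le\sigma_n\big(|\zeta e_{-n}+\zeta'e_n|\big)=4/\pi,$$
because $|\zeta e_{-n}+\zeta'e_n|$ has mean $4/\pi$ and spectrum in $2n\ZZ$. This gives the third bound.

The operator $f\mapsto\frac1{2i}(e_n\tilde g-e_{-n}\tilde h)$ has an even multiplier. It equals $\nu/(2n)$ for $0\le\nu<n$, it equals $\nu/(2n)-1$ for $n<\nu<2n$, and it vanishes at the other nonnegative integers. Thus
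$$S_nf=\frac1{2i}(e_n\tilde g-e_{-n}\tilde h)+\sigma_{2n}f+\frac12\big(\hat f(n)e_n+\hat f(-n)e_{-n}\big).$$
Since $\deg g<n$, we have $(\tilde g)'=2\pi n(g-\sigma_ng)$, so $|(\tilde g)'|\le4\pi n$. The same holds for $h$, and \eqref{EQREP} follows.
\end{proof}

\begin{proposition}\label{PROPSINGLE}
For $\lambda\ge1$, $\theta(\lambda)\le C\lambda^{-1/2}e^{-\kappa\lambda}$.
\end{proposition}
\begin{proof}
With the notation of Lemma \ref{LEMREP}, let $\rho=(|\tilde g|+|\tilde h|)/2$ and $\delta=(|\tilde g|-|\tilde h|)/2$. Lemma \ref{LEMZYG}, applied to $(\frac\pi4g,\frac\pi4h)$, gives $|\{\rho>t\}|\le Ce^{-\kappa t}$. If $|\delta|>0.9\lambda$, then $\max(|\tilde g|,|\tilde h|)>1.8\lambda$. The same lemma, applied to $(g,0)$ and $(0,h)$, therefore gives $|\{|\delta|>0.9\lambda\}|\le Ce^{-0.9\pi\lambda}$.

For fixed $x$, the squared modulus of the main term of \eqref{EQREP} is $\rho(x)^2\cos^2s+\delta(x)^2\sin^2s$, where $s-2\pi nt$ depends only on $x$. Averaging over $t\in[0,1/n]$, we find an absolute constant $C_1$ such that
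$$\big|\{|S_nf|>\lambda+C_1\}\big|\le\frac1{2\pi}\int_0^{2\pi}\big|\{\rho^2\cos^2s+\delta^2\sin^2s>\lambda^2\}\big|\,ds.$$
When $|\delta|\le0.9\lambda$, the inequality in the last set forces $\rho^2>\lambda^2(1+0.19\sin^2s)$, hence $\rho>\lambda(1+0.09\sin^2s)$. Since $0.9\pi>\kappa$, we get
$$\theta(\lambda+C_1)\le Ce^{-0.9\pi\lambda}+Ce^{-\kappa\lambda}\int_0^{2\pi}e^{-0.09\kappa\lambda\sin^2s}\,ds\le C\lambda^{-1/2}e^{-\kappa\lambda}.$$
As $\theta\le1$, the shift by $C_1$ only changes the constant.
\end{proof}

\subsection{From one partial sum to all of them}
The upper bound in Theorem \ref{THMHUNT} follows from Proposition \ref{PROPSINGLE} and the next statement.

\begin{proposition}\label{PROPTRANSFER}
For $f\in\BB$ and $\lambda\in\RR$, $|\{S^*f>\lambda\}|\le C\theta(\lambda-C)$.
\end{proposition}

We use tiles and their order, as in the proofs of Carleson's theorem by Fefferman \cite{Fef} and by Lacey and Thiele \cite{LT}. The idea is that $S_nf(x)$ can be large only if it is close to a truncated partial sum at one of a few distinguished frequencies. The variational inequality will count these frequencies.

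Fix $f\in\BB$. A \emph{band} is a set of integers $\omega=\{bL,\dots,(b+1)L-1\}$, where $L=2^j$, $j\ge0$, and $b\ge1$ is an integer. We write $|\omega|=L$. Two bands are nested or disjoint, and each band is contained in finitely many others. Set
$$V_\omega=\frac1L\sum_{n\in\omega}S_n=(b+1)\sigma_{(b+1)L}-b\sigma_{bL}.$$
For an interval $I$, let $3I$ be the concentric interval of triple length, or $\TT$ if $|I|\ge1/3$. We shall use three properties.
\begin{description}
\item[(V1)] If $b=1$, then $|V_\omega f|\le3$.
\item[(V2)] If $u$ vanishes on $3I$ and $|I|\ge1/L$, then $|V_\omega u|\le\|u\|_\infty/2$ on $I$.
\item[(V3)] If $\omega'$ is one of the two halves of $\omega$, then $|V_\omega f-V_{\omega'}f|\le1$.
\end{description}
The first is clear. The second holds because the kernel of $V_\omega$ is a difference of two functions with values in $[0,1/(4Lt^2)]$, for $|t|\le1/2$. For the third, comparing multipliers shows that the kernel of $V_\omega-V_{\omega'}$ is $\pm\cos(\pi(2b+1)Lt)F_{L/2}(t)$.

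A \emph{tile} is a product $Q=I\times\omega$, where $\omega$ is a band and $I\subset[0,1)$ is a half-open dyadic interval of length $1/|\omega|$. We say that $I'\times\omega'$ is \emph{above} $I\times\omega$ if $I\subset I'$ and $\omega'\subset\omega$. Two tiles which meet are comparable, and there are finitely many tiles above a given one.

\begin{lemma}\label{LEMTILE}
For every tile $I\times\omega$, $\big|\{x\in I;\ |V_\omega f(x)|>\lambda\}\big|\le4|I|\,\theta(\lambda-C)$.
\end{lemma}
\begin{proof}
If $L\le4$, then $V_\omega f=S_{bL}f+O(1)$ and $4|I|\ge1$. Otherwise let $q=L/4$, and choose $g\in\BB$ with $g(qx)=f(x)$ on $3I$. This is possible since $|3I|<1/q$. For $n\in\omega$, the $n$-th partial sum of $g(q\,\cdot)$ is $(S_{\lfloor n/q\rfloor}g)(q\,\cdot)$, and $4b\le\lfloor n/q\rfloor\le4b+3$. By (V2), $V_\omega f(x)=S_{4b}g(qx)+O(1)$ on $I$. The map $x\mapsto qx$ is injective on $I$ and multiplies measures by $q=1/(4|I|)$, whence the result.
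\end{proof}

The next lemma turns a bound which holds on most of an interval into a bound which holds on all of it.

\begin{lemma}\label{LEMQUARTER}
Let $I\times\omega$ be a tile and let $\omega'\subset\omega$ be a band, possibly a singleton. If $|V_{\omega'}f-V_\omega f|\le K$ on a subset of $I$ of measure greater than $\frac34|I|$, then $|V_{\omega'}f-V_\omega f|\le2K+C$ on $I$.
\end{lemma}
\begin{proof}
Fix $n\in\omega'$. The multiplier of $S_n-V_\omega$ is $\mu(|\nu|)$, where $\mu(\nu)=\nu/L-b$ for $bL\le\nu\le n$, $\mu(\nu)=\nu/L-b-1$ for $n<\nu\le(b+1)L$, and $\mu=0$ elsewhere. Thus $S_nf-V_\omega f=e_nU_++e_{-n}U_-$, with
$$U_\pm=\sum_{\nu>0}\mu(\nu)\hat f(\pm\nu)e_{\pm(\nu-n)}.$$
The sequence $\gamma_\nu=(\nu-n)\mu(\nu)$ is the restriction to $\ZZ$ of a continuous piecewise quadratic function whose derivative has total variation at most $C$. Hence $\sum_\nu|\gamma_{\nu+1}-2\gamma_\nu+\gamma_{\nu-1}|\le C$, and clearly $\sum_\nu|\gamma_\nu|\le L^2$. Two summations by parts give $|\sum_\nu\gamma_\nu e_\nu(t)|\le\min(L^2,Ct^{-2})$ for $|t|\le1/2$. This kernel has $L^1$ norm at most $CL$, so $\|U_\pm'\|_\infty\le CL$.

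The same argument applies to $S_nf-V_{\omega'}f$, with $|\omega'|\le L$ in place of $L$. Subtracting, and recalling that $|I|=1/L$, we find complex numbers $\alpha_\pm$ such that
$$V_{\omega'}f-V_\omega f=\alpha_+e_n+\alpha_-e_{-n}+O(1)\quad\text{on }I.$$
The inequality $|\alpha_+e_n+\alpha_-e_{-n}|^2\ge|\alpha_+|^2+|\alpha_-|^2$ holds on at least half of any interval of length $1/(2n)$. Since $n\ge L$, it holds on at least a quarter of $I$, hence at some point of the given subset. So $|\alpha_\pm|\le K+C$, which concludes the proof.
\end{proof}

For a tile $Q=I\times\omega$, let $V_Q^*f=\max_{\omega_1\supset\omega}|V_{\omega_1}f|$, the maximum being taken over the bands which contain $\omega$. A stopping time of John--Nirenberg type extends Lemma \ref{LEMTILE} to this function.

\begin{lemma}\label{LEMTREE}
For every tile $Q=I\times\omega$, $\big|\{x\in I;\ V_Q^*f(x)>\lambda\}\big|\le8|I|\,\theta(\lambda-C)$.
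\end{lemma}
\begin{proof}
Fix $\lambda$, and let $\eta\in[0,1]$ be the supremum over all tiles of $|I|^{-1}|\{x\in I;\ V^*_Qf(x)>\lambda\}|$. Consider a tile $Q=I\times\omega$. By (V2), $V_Q^*f\le S^*(f\mathbf 1_{3I})+1$ on $I$. The $L^2$ maximal inequality then provides an absolute constant $K$ such that
$$Z=\{x\in I;\ V_Q^*f(x)>K\}$$
has measure at most $|I|/8$. Let $(J_i)$ be the maximal dyadic subintervals of $I$ such that $|Z\cap J_i|\ge|J_i|/4$. Then $\sum_i|J_i|\le|I|/2$.

Let $x\in I$ and $\omega_1\supset\omega$ satisfy $|V_{\omega_1}f(x)|>\lambda$. Let $J\subset I$ be the dyadic interval of length $1/|\omega_1|$ containing $x$. There are two cases.
\begin{itemize}
\item $J$ is contained in no $J_i$. Then $|J\setminus Z|>\frac34|J|$, and $|V_\omega f-V_{\omega_1}f|\le2K$ on $J\setminus Z$. Lemma \ref{LEMQUARTER}, for the tile $J\times\omega_1$, gives $|V_\omega f(x)|>\lambda-C$.
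\item $J\subset J_i$ for some $i$. Then there is a band $\omega^i$ with $\omega\subset\omega^i\subset\omega_1$ and $|\omega^i|=1/|J_i|$. The tile $Q_i=J_i\times\omega^i$ depends only on $Q$ and $i$, and $V_{Q_i}^*f(x)>\lambda$.
\end{itemize}
By Lemma \ref{LEMTILE}, the set of these $x$ has measure at most $4|I|\theta(\lambda-C)+\eta|I|/2$. Thus $\eta\le4\theta(\lambda-C)+\eta/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROPTRANSFER}]
For a band $\omega$, let $\osc_\omega(x)=\max_{n,n'\in\omega}|S_nf(x)-S_{n'}f(x)|$. Call a tile $I\times\omega$ \emph{active} if $|\{x\in I;\ \osc_\omega(x)>1\}|\ge|I|/4$. For $n\in\omega$ we have $|S_nf-V_\omega f|\le\osc_\omega$. So Lemma \ref{LEMQUARTER}, with $\omega'=\{n\}$, shows that
\begin{equation}\label{EQINACTIVE}
|S_nf(x)-V_\omega f(x)|\le C\quad\text{if $(x,n)$ lies in an inactive tile $I\times\omega$.}
\end{equation}

Let $\mathcal Q$ be the set of active tiles $Q=I_Q\times\omega_Q$ which have no other active tile above them. These tiles are pairwise disjoint. For a given $x$, the bands $\omega_Q$ with $Q\in\mathcal Q$ and $x\in I_Q$ are therefore disjoint. By Theorem \ref{THMTOOLS},
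\begin{equation}\label{EQCOUNT}
\sum_{Q\in\mathcal Q}|I_Q|\le4\int_\TT\sum_{Q\in\mathcal Q}\mathbf 1_{I_Q}\,(\osc_{\omega_Q})^3\le4\int_\TT(\mathcal Vf)^3\le C.
\end{equation}

Now let $x\in\TT$, $n\ge1$ and $J=\lfloor\log_2n\rfloor$. For $0\le j\le J$, let $Q_j=I_j\times\omega_j$ be the tile containing $(x,n)$ with $|\omega_j|=2^j$. The tile $Q_0$ is inactive, since $\omega_0=\{n\}$. If $Q_J$ is inactive, then \eqref{EQINACTIVE} and (V1) give $|S_nf(x)|\le C$. Otherwise there is $j$ such that $Q_{j-1}$ is inactive and $Q_j$ is active. Some $Q\in\mathcal Q$ lies above $Q_j$. Then $x\in I_Q$ and $\omega_j\supset\omega_Q$, so \eqref{EQINACTIVE} and (V3) give
$$|S_nf(x)|\le|V_{\omega_j}f(x)|+C\le V_Q^*f(x)+C.$$
Hence, when $\lambda$ exceeds an absolute constant,
$$\{S^*f>\lambda\}\subset\bigcup_{Q\in\mathcal Q}\{x\in I_Q;\ V_Q^*f(x)>\lambda-C\},$$
and we conclude by Lemma \ref{LEMTREE} and \eqref{EQCOUNT}. For the other values of $\lambda$, it is enough to enlarge $C$ so that $\theta(\lambda-C)=1$.
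\end{proof}

\subsection{The estimate cannot be improved}
We prove the lower bound in Theorem \ref{THMHUNT}. Fix $\lambda\ge1$. The function
$$s(x)=\sgn(\sin2\pi x)=\frac4\pi\sum_{j\ge1,\ j\text{ odd}}\frac{\sin2\pi jx}j$$
has conjugate $\tilde s(x)=\frac2\pi\log|\tan\pi x|$, so $|\{|\tilde s|>t\}|\ge C^{-1}e^{-\pi t/2}$ for $t\ge0$. Since $\sigma_d\tilde s\to\tilde s$ in $L^2$, we can choose $d$ so that, with $u=\sigma_ds$, the set $\Omega=\{|\tilde u|>\frac\pi2(\lambda+3)\}$ has measure at least $C^{-1}e^{-\kappa\lambda}$.

For $n>d$, let $f(x)=u(x)s(nx)$, which is real and belongs to $\BB$. Only the first harmonic of $s(nx)$ contributes to $S_nf$, and $\hat u(0)=0$. We get
$$S_nf(x)=\frac2\pi\big(u(x)\sin2\pi nx-\tilde u(x)\cos2\pi nx\big).$$
Thus $|S_nf(x)|>\lambda+1$ whenever $x\in\Omega$ and $|\cos2\pi nx|\ge1-\frac1{\lambda+3}$. As $n\to\infty$, the measure of this set tends to
$$|\Omega|\times\Big|\Big\{y\in\TT;\ |\cos2\pi y|\ge1-\frac1{\lambda+3}\Big\}\Big|\ge C^{-1}\lambda^{-1/2}e^{-\kappa\lambda}.$$
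Fix a large $n$. Replacing $f$ by a Fej\'er mean of high order changes $S_nf$ by less than $1$ and makes $f$ continuous. This completes the proof of Theorem \ref{THMHUNT}.

\section{The sets $\mathcal E(\tau,c,f)$ are small}\label{SECUPPER}
We prove part (i) of Theorems \ref{THMLAW} and \ref{THMBALL}. From now on we write $w(n)=n\phi(1/n)$, which is nondecreasing. Since $\tau$ is unbounded, $\LL_\tau(f-P)=\LL_\tau f$ for every trigonometric polynomial $P$.

\subsection{Functions of $L^p(\TT)$}
Assume that $w(n)=O(\tau(n)^p)$, fix $c>0$, and let $u=f-P$. We have $S_nu=(2F_{2n}-F_n)*S_nu$, and this kernel is bounded by $Cn(1+n|t|)^{-2}$ for $|t|\le1/2$. Hence
$$|S_nu(x)|\le CM(S^*u)(y)\quad\text{whenever }|y-x|\le1/n.$$
If $x\in\mathcal E(\tau,c,f)$, then for infinitely many $n$,
$$\int_{|y-x|\le1/n}M(S^*u)(y)^p\,dy\ge\frac{c^p\tau(n)^p}{Cn}\ge\eta\,\phi(1/n),$$
where $\eta>0$ is independent of $x$ and $P$. Lemma \ref{LEMHAUS} and Theorem \ref{THMTOOLS} give $\HH^\phi(\mathcal E(\tau,c,f))\le C\eta^{-1}\|f-P\|_p^p$. We let $P$ tend to $f$, and then $c$ to $0$.

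\subsection{Bounded and continuous functions}
Let $f\in\BB$, assume that $c^*<\infty$, and fix $c>c^*$. Choose $a\in(0,\kappa)$ and $\delta\in(0,1/4)$ such that
\begin{equation}\label{EQCHOICE}
ac\cos(2\pi\delta)>\kappa c^*=\limsup_{n\to+\infty}\frac{\log w(n)}{\tau(n)}.
\end{equation}
We have to spread a large value of $S_nf$ over a set of measure comparable to $1/n$ while almost preserving its size. Formula \eqref{EQREP} does this, since it implies
$$S_nf(x+t)+S_nf(x-t)=2\cos(2\pi nt)S_nf(x)+O(1),\qquad|t|\le1/n.$$
Suppose that $|S_nf(x)|>c\tau(n)$. For each $t\in[0,\delta/n]$, one of the two numbers $|S_nf(x\pm t)|$ is then at least $c\cos(2\pi\delta)\tau(n)-C$. Therefore
$$\int_{|y-x|\le1/n}e^{aS^*f(y)}\,dy\ge\frac\delta{Cn}\exp\big(ac\cos(2\pi\delta)\tau(n)\big).$$
By \eqref{EQCHOICE}, the quotient of the right-hand side by $\phi(1/n)=w(n)/n$ tends to infinity. By Theorem \ref{THMHUNT}, $e^{aS^*f}$ is integrable. So Lemma \ref{LEMHAUS} applies to $F=\veps e^{aS^*f}$ for every $\veps>0$, and $\HH^\phi(\mathcal E(\tau,c,f))=0$. Letting $c$ decrease to $c^*$ proves Theorem \ref{THMBALL}(i).

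Finally, let $f\in\CT$ and assume \eqref{EQCOND}, which means that $c^*<\infty$. Given $\veps>0$, choose $P$ with $(f-P)/\veps\in\BB$. What we have just proved gives $\HH^\phi(\mathcal E(\tau,\veps c^*,f))=0$. Letting $\veps\to0$ completes the proof of Theorem \ref{THMLAW}(i).

\section{Multifractal analysis with an exact rate of divergence}\label{SECLOWER}
In this section $X$ is one of $L^p(\TT)$, $\CT$ and $\BB$, and $\|\cdot\|_X$ is respectively the $L^p$, the uniform and the $L^2$ norm. In each case the trigonometric polynomials of $X$ are dense in $X$, and
\begin{equation}\label{EQNORMS}
\|u\|_1\le\|u\|_X,\qquad\|S^*u\|_1\le C\|u\|_X.
\end{equation}

As in \cite{Jaf00,BH12}, our residual sets consist of functions which are infinitely often very close to suitable polynomials. In \cite{BH12}, the points of divergence are then supplied by the mass transference principle of \cite{BV06}. To reach an exact value of the upper limit, we must also bound all the partial sums from above. We therefore build a Cantor set directly, in the spirit of the sets of exact order in Diophantine approximation \cite{Bug03}.

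\subsection{The saturating polynomials}
A \emph{scheme} consists of three sequences of positive integers $(k_j)$, $(m_j)$, $(\ell_j)$ tending to infinity, with $\ell_j^2=o(k_j)$. We associate with it $n_j=k_jm_j$, $N_j=2\ell_jn_j$ and
$$a_j=\begin{cases}
m_j^{1/p}/\ell_j&\text{if }X=L^p(\TT),\\
(\log m_j)/(\kappa\ell_j)&\text{if }X=\CT,\\
(\log m_j)/\kappa&\text{if }X=\BB.
\end{cases}$$
The intervals $[i/k_j,(i+1)/k_j]$, $0\le i<k_j$, are called the \emph{$j$-cells}.

\begin{lemma}\label{LEMBLOCK}
There is an absolute constant $C_0$ with the following property. For any scheme and any trigonometric polynomial $P\in X$, there are trigonometric polynomials $h_j\in X$ tending to $P$ such that, for large $j$, the polynomial $h=h_j$ satisfies:
\begin{description}
\item[(P1)] $\deg h\le N_j$, and $\hat h(\nu)=0$ for $\ell_j<|\nu|\le k_j/2$;
\item[(P2)] $\|S^*h\|_\infty\le C_0a_j+\ell_j$;
\item[(P3)] $|S_{n_j}h(i/k_j)|\ge(1-1/\ell_j)a_j-\ell_j$ for every integer $i$;
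\item[(P4)] every $j$-cell contains a point where $S^*h\le\ell_j$.
\end{description}
\end{lemma}
\begin{proof}
We take $j$ large and drop it from the notation. We set
$$h(x)=P(x)\big(1-\chi(kx)\big)+G(kx),$$
where $\chi$ and $G$ are the following polynomials of degree less than $R=\ell(m+1)$.
\begin{itemize}
\item If $X=L^p(\TT)$, take $\chi=0$ and $G=\frac amF_m$. Since $\|F_m\|_p\le m^{1-1/p}$, we have $\|G\|_p\le1/\ell$.
\item If $X=\CT$, take $\chi=0$ and $G=\sigma_R(\psi\sgn D_m)$, where $\psi$ is the constant $1/\ell$. Then $\|G\|_\infty\le1/\ell$.
\item If $X=\BB$, let $\psi$ be equal to $1$ on $[-1/\ell,1/\ell]$, to $0$ outside $[-2/\ell,2/\ell]$, and affine in between. Take $\chi=\sigma_R\psi$ and $G=\sigma_R(\psi\sgn D_m)$. Then $|G|\le\chi\le1$, so $h\in\BB$ and $\|h-P\|_2\le2\|\psi\|_2\le4/\sqrt\ell$. Also $\psi=2\Delta-\Delta'$, where $\Delta,\Delta'$ are triangle functions of height $1$ centered at $0$. Their Fourier coefficients are nonnegative, so $\sum_\nu|\hat\chi(\nu)|\le3$.
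\end{itemize}
In all cases $h\to P$ in $X$. The spectrum of $h$ lies within $\deg P$ of $\{ik;\ |i|<R\}$, which gives (P1). Moreover, for all $n$ and $x$,
\begin{equation}\label{EQDILATE}
\big|S_nh(x)-(S_{\lfloor n/k\rfloor}G)(kx)\big|\le4\sum_\nu|\hat P(\nu)|,
\end{equation}
and the right-hand side does not depend on $j$. By \eqref{EQNORMS} there is $t_0$ with $S^*G(t_0)\le C$, and (P4) follows.

If $X=L^p(\TT)$, then $\|S^*G\|_\infty=S_mG(0)=a$. In the other two cases,
$$\|S^*G\|_\infty\le C\|\psi\|_\infty\log R\le C_0a+C\log\ell.$$
In these cases we also use the identity $S_m\sigma_R=(1-1/\ell)S_m+\sigma_{m+1}/\ell$, which is read on the multipliers. It gives
$$S_mG(0)\ge\Big(1-\frac1\ell\Big)\int_\TT\psi|D_m|-1\ge\Big(1-\frac1\ell\Big)a-C-\log\ell,$$
because $\|D_m\|_1=(\log m)/\kappa+O(1)$ and $\int_{1/\ell\le|t|\le1/2}|D_m|\le\log\ell$. With \eqref{EQDILATE}, these estimates prove (P2) and (P3).
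\end{proof}

\subsection{The residual set and the Cantor set}
We say that $f\in X$ \emph{saturates} a scheme if, for infinitely many $j$, there is a trigonometric polynomial $h_j\in X$ satisfying (P1)--(P4) and $\|f-h_j\|_X<2^{-N_j}$. For each $J$, the functions for which this happens with some $j\ge J$ form an open set, which is dense by Lemma \ref{LEMBLOCK}. Hence \emph{quasi-all functions of $X$ saturate a given scheme}. Note that this property involves neither a rate nor a gauge.

\begin{proposition}\label{PROPCANTOR}
Suppose that $f$ saturates a scheme. Let $\tau$ be a rate and $\phi$ a gauge, set $r_j=\tau(n_j)/(a_j\ell_j^2n_j)$, and assume that
\begin{description}
\item[(H1)] $\ell_j=o(\tau(k_j))$;
\item[(H2)] $A:=\liminf_ja_j/\tau(n_j)\in(0,+\infty]$;
\item[(H3)] $k_j\phi(r_j)\to+\infty$.
\end{description}
Then, for every $c\in(0,A]$, the set $E(\tau,c,f)$ carries a probability measure $\mu$ with $\mu(B)=o(\phi(|B|))$ as $|B|\to0$, uniformly over intervals. In particular $\HH^\phi(E(\tau,c,f))=+\infty$.
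\end{proposition}
\begin{proof}
Throughout the proof, $j$ and $j'$ are large indices for which $h_j$ and $h_{j'}$ exist. The hypotheses and the bound $a_j\le m_j$ give $\ell_j\le a_j$ and $N_j^{-2}\le r_j\le1/n_j$. By \eqref{EQNORMS},
\begin{equation}\label{EQCLOSE}
\|S_nf-S_nh_j\|_\infty\le(2N_j+1)2^{-N_j}\le1\qquad(n\le N_j).
\end{equation}

\smallskip\noindent\emph{Step 1: reaching the value $c$.} Consider the continuous function
$$\Lambda_j(x)=\max_{k_j/2\le n\le N_j}\frac{|S_nh_j(x)|}{\tau(n)},$$
and the numbers
$$c_j=\min\Big(c,\frac{(1-1/\ell_j)a_j-\ell_j}{\tau(n_j)}\Big).$$
By (H1) and (H2), $c_j\to c$. By (P3), $\Lambda_j\ge c_j$ at the endpoints of each $j$-cell. By (P4), each $j$-cell contains a point where $\Lambda_j\le2\ell_j/\tau(k_j)$, which tends to $0$. So $\Lambda_j$ takes the value $c_j$ in each $j$-cell.

Bernstein's inequality, (P2) and the monotonicity of $n/\tau(n)$ show that $\Lambda_j$ is Lipschitz with constant
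$$\frac{2\pi N_j}{\tau(N_j)}(C_0a_j+\ell_j)\le C\frac{\ell_jn_ja_j}{\tau(n_j)}=\frac C{\ell_jr_j}.$$
We can thus choose in each $j$-cell a closed interval of length $r_j$, called its \emph{marked interval}, on which
\begin{equation}\label{EQMARKED}
|\Lambda_j-c_j|\le C/\ell_j.
\end{equation}

\smallskip\noindent\emph{Step 2: the intermediate frequencies.} Let $j'$ be so large that $\ell_{j'}\ge N_j$, and let $u=S_{\ell_{j'}}(h_{j'}-h_j)$. By (P1),
\begin{equation}\label{EQGAP}
S_nh_{j'}=h_j+S_nu\qquad(N_j\le n\le k_{j'}/2).
\end{equation}
Call a $j'$-cell \emph{good} if $S^*u\le2$ on it. The polynomial $u$ has degree at most $\ell_{j'}$ and coefficients bounded by $1$. So $S^*u$ is Lipschitz with constant $C\ell_{j'}^2=o(k_{j'})$, and $S^*u>1$ throughout any cell which is not good. By \eqref{EQNORMS}, the total length of these cells is at most
$$\|S^*u\|_1\le\|S^*(h_{j'}-h_j)\|_1\le C2^{-N_j}\le r_j/4.$$
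If $j'$ is large enough, each marked interval of index $j$ therefore contains at least $k_{j'}r_j/2$ good $j'$-cells.

\smallskip\noindent\emph{Step 3: the Cantor set.} Choose indices $j_1<j_2<\cdots$ such that Step 2 applies to each pair $(j_s,j_{s+1})$. To lighten the notation, write $k_s,r_s,\dots$ for $k_{j_s},r_{j_s},\dots$ By (H3) we may also require that
\begin{equation}\label{EQSPARSE}
r_sk_{s+1}\phi(r_{s+1})\ge s.
\end{equation}
The first generation consists of one marked interval of index $j_1$. The children of an interval of generation $s$ are the marked intervals of the good $j_{s+1}$-cells that it contains. Let $K$ be the compact set of points which lie in an interval of every generation.

Let $x\in K$. By \eqref{EQCLOSE} and \eqref{EQMARKED},
$$\max_{k_s/2\le n\le N_s}\frac{|S_nf(x)|}{\tau(n)}=c_s+o(1).$$
For $N_s\le n\le k_{s+1}/2$, we get from \eqref{EQCLOSE} and \eqref{EQGAP} that
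\begin{equation}\label{EQBETWEEN}
|S_nf(x)|\le|h_s(x)|+3\le\Lambda_s(x)\tau(N_s)+3\le(c_s+o(1))\tau(n).
\end{equation}
These two ranges cover all large $n$. Hence $K\subset E(\tau,c,f)$.

\smallskip\noindent\emph{Step 4: the measure.} Give mass $1$ to the first interval, and share the mass of each interval equally among its children. This defines a probability measure on the set of nested sequences of intervals. Let $\mu$ be its image on $K$. Write $\veps_s\phi(r_s)$ for the largest mass given to an interval of generation $s$. Step 2 yields
\begin{equation}\label{EQMASS}
\veps_{s+1}\phi(r_{s+1})\le\frac{2\veps_s\phi(r_s)}{k_{s+1}r_s}\le\frac2{k_{s+1}r_s},
\end{equation}
so $\veps_{s+1}\le2/s$ by \eqref{EQSPARSE}.

Let $B$ be an interval with $r_{s+1}\le|B|<r_s$. If $|B|\le1/k_{s+1}$, then $B$ meets at most three $j_{s+1}$-cells, so $\mu(B)\le3\veps_{s+1}\phi(|B|)$. Otherwise $B$ meets at most $3k_{s+1}|B|$ of them. By \eqref{EQMASS} and the monotonicity of $\phi(r)/r$,
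$$\mu(B)\le6\veps_s|B|\frac{\phi(r_s)}{r_s}\le6\veps_s\phi(|B|).$$
Thus $\mu(B)=o(\phi(|B|))$, and Lemma \ref{LEMHAUS} applies.
\end{proof}

\subsection{The choice of the schemes}
It remains to find schemes which satisfy (H1)--(H3).

\begin{proof}[Proof of Theorems \ref{THMLAW}{\rm(ii)} and \ref{THMBALL}{\rm(ii)}]
For $X=\BB$ we may assume that $c^*>0$. Choose integers $t_j\to\infty$ such that $w_j=w(t_j)$ and $\tau_j=\tau(t_j)$ satisfy
$$\frac{w_j}{\tau_j^p}\to\infty,\qquad\frac{\log w_j}{\tau_j}\to\infty,\qquad\text{or}\qquad\frac{\log w_j}{\tau_j}\to\kappa c^*,$$
according as $X$ is $L^p(\TT)$, $\CT$ or $\BB$. In all cases $w_j\to\infty$, and $q_j:=t_j/w_j=1/\phi(1/t_j)\to\infty$. Let $\ell_j$ tend to infinity so slowly that $\ell_j^2=o(q_j)$ and $\ell_j=o(\tau(q_j))$, and that the further conditions below hold.
\begin{itemize}
\item If $X=L^p(\TT)$, we require $\ell_j^{2p+3}=o(w_j/\tau_j^p)$ and we set $m_j=\lceil(\ell_j^2\tau_j)^p\rceil$.
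\item Otherwise we require $\ell_j^2=o(\log w_j)$ and we set $m_j=\lceil w_j/(\log w_j)^2\rceil$. If $X=\CT$, we also require $\ell_j=o\big((\log w_j)/\tau_j\big)$.
\end{itemize}
Put $k_j=\lceil t_j/m_j\rceil$. For large $j$ we have $m_j\le w_j$, hence $k_j\ge q_j$. So we have defined a scheme, and it satisfies (H1). Moreover $t_j\le n_j\le t_j(1+1/q_j)$, which gives $\tau(n_j)\sim\tau_j$ and $w(n_j)\ge w_j$.

For $X=L^p(\TT)$ we have $a_j\sim\ell_j\tau_j$, and in the other cases $\log m_j\sim\log w_j$. Thus (H2) holds, with $A=+\infty$ for $L^p(\TT)$ and $\CT$, and with $A=c^*$ for $\BB$. Finally $r_j\le1/n_j$ for large $j$, so
$$k_j\phi(r_j)\ge k_jr_jw(n_j)\ge\frac{\tau_jw_j}{a_j\ell_j^2m_j}.$$
For $X=L^p(\TT)$, the right-hand side is equivalent to $w_j/(\tau_j^p\ell_j^{2p+3})$. In the other cases it is at least $(\log w_j)/(2\ell_j^2)$ for large $j$. This proves (H3), and Proposition \ref{PROPCANTOR} applies to every function which saturates the scheme.
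\end{proof}

\begin{proof}[Proof of Theorems \ref{THMEXACT} and \ref{THMLOG}]
For each rational $\gamma\in(0,1)$, consider the scheme given by $\ell_j=\lceil\log(j+1)\rceil$ and
$$(k_j,m_j)=\begin{cases}
\big(\lceil2^{(1-\gamma)j}\rceil,\lceil2^{\gamma j}\rceil\big)&\text{if }X=L^p(\TT)\text{ or }X=\BB,\\
\big(2^j,\lceil\exp(j^\gamma)\rceil\big)&\text{if }X=\CT.
\end{cases}$$
Quasi-all $f\in X$ saturate these countably many schemes. We fix such an $f$ for the lower bounds, while the upper bounds hold for all functions. Condition (H1) is satisfied by every rate considered below.

Let $X=L^p(\TT)$, $\tau(n)=n^{\beta+o(1)}$ and $\gamma>\beta p$. Then $a_j=n_j^{\gamma/p+o(1)}$, so $A=+\infty$ and $r_j=n_j^{-1+\beta-\gamma/p+o(1)}$. The gauge $r^d$ satisfies (H3) if $d(1-\beta+\gamma/p)<1-\gamma$. Letting $\gamma$ decrease to $\beta p$, we get $\dimh E(\tau,c,f)\ge1-\beta p$. The reverse inequality is Theorem \ref{THMLAW}(i) for the gauges $r^d$ with $1-\beta p<d\le1$.

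Let $X=\CT$, $\tau(n)=(\log n)^{\beta+o(1)}$ and $0<t<1-\beta$. Choose $\gamma\in(\beta,1-t)$. Then $a_j=j^{\gamma+o(1)}$, so $A=+\infty$ and $r_j=j^{\beta-\gamma+o(1)}/n_j$. Hence
$$k_j\phi_{1,t}(r_j)\ge j^{\beta-\gamma+o(1)}\exp\big((j\log2)^{1-t}-j^\gamma\big)\to+\infty,$$
and $\HH^{\phi_{1,t}}(E(\tau,c,f))=+\infty$. In particular the set has dimension $1$. For $1-\beta<t<1$, this measure vanishes by Theorem \ref{THMLAW}(i). Theorem \ref{THMEXACT} is proved.

Let $X=\BB$, $\tau=\log$ and $0<c\le1/\kappa$. For the gauge $r^d$ with $1-\kappa c<d\le1$, we have $c^*=(1-d)/\kappa<c$. So Theorem \ref{THMBALL}(i) gives $\dimh\{\LL_{\log}f\ge c\}\le1-\kappa c$. If $\kappa c<\gamma<1$, then $A=\gamma/\kappa>c$ and $r_j=n_j^{-1+o(1)}$, so $r^d$ satisfies (H3) for $d<1-\gamma$. Hence $\dimh E(\log,c,f)\ge1-\kappa c$ for $0<c<1/\kappa$. For $c=0$, the level set has full measure by Carleson's theorem. For $c=1/\kappa$, it is nonempty for quasi-all $f$, by Theorem \ref{THMBALL}(ii) with $\phi(r)=1/\log(1/r)$. This proves Theorem \ref{THMLOG}.
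\end{proof}

\begin{remark}
For $c=+\infty$, Theorem \ref{THMLAW}(ii) also holds on a prevalent set, in the sense used in \cite{BH14}. Let $g$ saturate the scheme, and let $\mu$ be the measure on $E(\tau,+\infty,g)$ given by Proposition \ref{PROPCANTOR}. For any $f\in X$, the sets $\{\LL_\tau(f+tg)<\infty\}\cap E(\tau,+\infty,g)$, $t\in\RR$, are pairwise disjoint. So all but countably many of them are $\mu$-null. The Borel set $\{f\in X;\ \mu(E(\tau,+\infty,f))<1\}$ thus meets each line of direction $g$ in a countable set, and it is Haar-null. Outside this set, Lemma \ref{LEMHAUS}(ii) applies.
\end{remark}

\begin{remark}
For $p=1$, Theorem \ref{THMLAW} remains true if $\tau(t)/t^\veps$ is nondecreasing for some $\veps>0$. The Carleson--Hunt inequality was used three times, and it can be replaced as follows. In (P4), take $t_0=1/2$, where the partial sums of $F_m$ are bounded by $1$. In Step 2, replace $S^*u$ by $\sup_n|S_nu|/\log(n+2)\le CM(h_{j'}-h_j)$ and use the weak type $(1,1)$ of $M$. The additive error in \eqref{EQBETWEEN} becomes $O(\log n)$, so Proposition \ref{PROPCANTOR} holds as soon as $\log n=o(\tau(n))$. For the upper bound, with $u=f-P$, we have
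$$|S_nu(x)|\le C\sum_{1\le2^i\le n}2^i\int_{|y-x|\le2^{-i}}|u(y)|\,dy,\qquad\sum_{1\le2^i\le n}\tau(2^i)=O(\tau(n)).$$
So at each $x\in\mathcal E(\tau,c,f)$ the integral exceeds a fixed multiple of $2^{-i}\tau(2^i)$ for infinitely many $i$, and Lemma \ref{LEMHAUS}(i) applies to a multiple of $|u|$. Theorem \ref{THMEXACT}(i) follows for $p=1$ as well, its upper bound being obtained from the rates $n^{\beta'}$, $\beta'<\beta$. We make no claim about slowly growing rates in $L^1(\TT)$, where Kolmogorov's divergence phenomenon comes into play.
\end{remark}

\end{document}
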